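\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The Hilbert transform along the primes]{Weighted estimates for the Hilbert transform along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete Hilbert transform along the primes is bounded on $\ell^p(w)$ exactly when $w$ is a Muckenhoupt $A_p$ weight. Using the recent zero-free half-plane for Dirichlet $L$-functions, we also bound its norm by a power of $[w]_{A_p}$. For $p\le(1+\sqrt5)/2$ and for $p\ge(3+\sqrt5)/2$ the power is optimal, and it is twice the one for the ordinary Hilbert transform. For $p=2$ we place the optimal power between $2$ and $5/2$, but do not determine it. The proof expands the kernel into periodic pieces at doubly exponentially growing sieve levels and treats these as vector-valued Calder\'on--Zygmund operators. The remaining scales are handled by sieve bounds for prime tuples.
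\end{abstract}

\maketitle

\section{Introduction and main results}

Hunt, Muckenhoupt and Wheeden \cite{HMW} identified the weights for which the Hilbert transform is bounded, and Petermichl \cite{Pet} found the sharp dependence of the norm on the weight, a result extended to all Calder\'on--Zygmund operators by Hyt\"onen \cite{Hyt}. This paper addresses the same two questions for the Hilbert transform along the primes. We first fix the definitions.

Let $\vartheta(n):=\log|n|$ if $|n|$ is prime, and $\vartheta(n):=0$ otherwise. For finitely supported $f$ on $\Z$, put
\[
 Hf(x):=\sum_{n\ne0}\frac{\vartheta(n)}{n}f(x-n).
\]
A \emph{weight} is a function $w\colon\Z\to(0,\infty)$. For $1<p<\infty$, it belongs to $A_p$ if
\[
 [w]_{A_p}:=\sup_I\Big(\frac1{|I|}\sum_Iw\Big)\Big(\frac1{|I|}\sum_Iw^{1-p'}\Big)^{p-1}<\infty,
\]
where $I$ runs over the finite intervals of $\Z$. We write $\|H\|_{\ell^p(w)}$ for the operator norm on $\ell^p(w)$.

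The unweighted theory is well developed. After the work of Bourgain \cite{Bou} and Wierdl \cite{Wie} on averages along the primes, Mirek and Trojan \cite{MT} proved that $H$ and its maximal truncation are bounded on $\ell^p$. Variational, maximally modulated and bilinear versions are in \cite{MTZ,FKMS,FKLMS}. With weights, the closest results are about the positive maximal operator of the prime averages. Han, Krause, Lacey and Yang \cite{HKLY} showed that it is bounded for all $A_p$ weights, and Lacey, Mousavi and Rahimi \cite{LMR} obtained endpoint sparse bounds for it. For discrete \emph{singular} integrals along polynomials, the sparse bounds of \cite{CKL,AHR} give estimates for subclasses of $A_p$. We know of no earlier weighted theory for $H$. Our first result describes its weights completely.

\begin{theorem}\label{thm:char}
Let $1<p<\infty$. Then $H$ is bounded on $\ell^p(w)$ if and only if $w\in A_p$.
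\end{theorem}

The proof uses only classical facts about primes. The quantitative question is harder in this respect. We show in Proposition~\ref{prop:siegel} that \emph{any} polynomial bound in $[w]_{A_p}$ rules out Landau--Siegel zeros of odd real characters, with a strength far beyond Siegel's theorem. The arithmetic input that we use is the following.
\begin{equation}\tag{Z}\label{Z}
\text{For some $\delta\in(0,\tfrac12]$, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>1-\delta$.}
\end{equation}
This is a weak form of the generalized Riemann hypothesis, and it is proved with $\delta=1/8$ in the recent preprint \cite{OAI}. We quote it from there. It is needed only for Theorem~\ref{thm:upper} and its corollary.

\begin{theorem}\label{thm:upper}
Let $1<p<\infty$. Given \eqref{Z}, every $w\in A_p$ satisfies
\[
 \|H\|_{\ell^p(w)}\le C_p\,[w]_{A_p}^{\alpha(p)}\log^4(e[w]_{A_p}),
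\]
where
\[
 \alpha(p):=\max\Big\{2,\ \frac2{p-1},\ 1+\frac1p+\frac1{p-1}\Big\}.
\]
In particular, $\|H\|_{\ell^2(w)}\le C[w]_{A_2}^{5/2}\log^4(e[w]_{A_2})$.
\end{theorem}

To state the lower bound, let $\Phi_p(Q):=\sup\{\|H\|_{\ell^p(w)}:[w]_{A_p}\le Q\}$.

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$ and $\beta(p):=2\max\{1,1/(p-1)\}$. Then
\[
 \Phi_p(Q)\ge c_p\,Q^{\beta(p)}\log^{-C_p}(eQ),\qquad Q\ge1.
\]
\end{theorem}

We have $\alpha(p)=\beta(p)$ when $p^2\le p+1$ and when $p^2+1\ge3p$. This gives:

\begin{corollary}\label{cor:sharp}
If $1<p\le\frac{1+\sqrt5}2$ or $\frac{3+\sqrt5}2\le p<\infty$, then, up to powers of $\log(eQ)$,
\[
 \Phi_p(Q)\approx Q^{2\max\{1,1/(p-1)\}}.
\]
\end{corollary}

In these ranges the exponent is therefore twice the classical one. For the remaining $p$, which include $p=2$, we do not determine the optimal exponent.

We comment on the method and its sources. At large scales we replace the primes by the integers without small prime factors. This is the Cram\'er--Granville model, whose Ramanujan expansion also underlies the low frequency term of \cite{LMR}. The sieve level grows doubly exponentially, and the sharp reverse H\"older inequality turns unweighted gains into weighted ones. Hyt\"onen, Roncal and Tapiola \cite{HRT} used this combination for rough homogeneous kernels. Separating an arithmetic variable from an analytic one, with vector-valued estimates in the latter, is also a known device; see \cite{KMT,FKLMS}.

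For the sharp exponent, the main point is that when $p<2$ the dual weight can be much more concentrated than $w$. We measure outputs in a local $L^k$ norm with $k$ of order only $[w]_{A_p}$, so that the sieve for prime $k$-tuples is affordable. What is left comes from single large values of $f$, and we control it by an $\ell^t$-valued Hilbert transform with $t$ close to $1$.

\subsection*{Notation}
Implicit constants depend only on $p$, and on $\delta$ where \eqref{Z} is used. The letter $\pp$ denotes a prime, $\mu$ and $\phi$ are the functions of M\"obius and Euler, and $c_q$ is the Ramanujan sum. We write $e(t)=e^{2\pi it}$ and $\widehat g(\theta)=\sum_ng(n)e(-n\theta)$. The partition of $\Z$ into dyadic intervals of length $2^j$ is $\D_j$, and $5I$ is the concentric enlargement of $I$. The average of $g$ over $I$ is $\E_Ig$, and
\[
 \ave{g}_{t,I}:=(\E_I|g|^t)^{1/t},\qquad \ave g_I:=\ave g_{1,I},\qquad Mg(x):=\sup_{I\ni x}\ave g_I.
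\]
For periodic $g$, the mean over a period is $\E g$, and $\|g\|_{L^t}:=(\E|g|^t)^{1/t}$.

\section{Weighted inequalities and sieve bounds}

In this section and the next, $1<p\le2$, the function $f$ is real and finitely supported, and
\[
 w\in A_p,\qquad \sigma:=w^{1-p'},\qquad Q:=[w]_{A_p},\qquad K:=[\sigma]_{A_{p'}}=Q^{1/(p-1)}\ge Q.
\]
Results about weights on $\R$ apply after extending $w$ to a step function, which changes $Q$ by a bounded factor. In particular, we have Buckley's bound \cite{Buc}
\begin{equation}\label{eq:buckley}
 \|Mf\|_{\ell^p(w)}\lesssim K\|f\|_{\ell^p(w)}.
\end{equation}

Fix a smooth even $\eta\ge0$, supported in $\frac12\le|t|\le2$, with $\sum_{j\in\Z}\eta(2^{-j}t)=1$ for $t\ne0$. Set $\psi_j(t):=\eta(2^{-j}t)/t$. Then
\[
 H=\sum_{j\ge1}H_j,\qquad H_jf:=(\vartheta\psi_j)*f,\qquad |\vartheta\psi_j|\lesssim j2^{-j}.
\]
On $I\in\D_j$, the function $H_jf$ depends only on $f1_{5I}$.

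Let $N=2^j$ and let $\varphi$ be $\psi_j$ or $|\psi_j|$. Summation by parts gives
\begin{equation}\label{eq:decay}
 |\widehat\varphi(\theta)|\lesssim\big(1+N\operatorname{dist}(\theta,\Z)\big)^{-2}.
\end{equation}
Fractions with denominators at most $N^{1/4}$ are $N^{-1/2}$-separated. So if $b=\sum_\theta b_\theta e(\theta\,\cdot)$ has only such frequencies, then
\begin{equation}\label{eq:trig}
 \|\widehat{b\varphi}\|_\infty\lesssim\max_\theta|b_\theta|.
\end{equation}

\subsection{Consequences of the reverse H\"older inequality}

By the sharp reverse H\"older inequality \cite[Theorem 2.3]{HP}, there is $c=c_p>0$ such that
\begin{equation}\label{eq:RHI}
 \ave w_{1+c/Q,I}\le2\ave w_I,\qquad \ave\sigma_{1+c/K,I}\le2\ave\sigma_I
\end{equation}
for all $I$. With a large constant $C_p\ge2$, we fix
\[
 k:=2\lceil C_pQ\rceil,\qquad r:=\max\{k,C_pK\},\qquad s:=1+1/r.
\]
Thus $k$ is even, $k\le r$, $k\approx Q$ and $r\approx K$.

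\begin{lemma}\label{lem:local}
For every interval $I$,
\begin{equation}\label{eq:local}
 \sum_I|g|^pw\lesssim w(I)\ave g_{k,I}^p,\qquad w(I)\ave f_{s,I}^p\lesssim Q\sum_I|f|^pw.
\end{equation}
Hence, if $\ave g_{k,I}\le\Gamma\ave f_{s,5I}$ for all $I\in\D_j$, then $\|g\|_{\ell^p(w)}\lesssim\Gamma Q^{1/p}\|f\|_{\ell^p(w)}$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
\[
 \ave{|g|^pw}_I\le\ave g_{k,I}^p\ave w_{(k/p)',I},\qquad
 \ave f_{s,I}^p\le\ave{|f|^pw}_I\ave\sigma_{t,I}^{p-1},
\]
where $t=s(p-1)/(p-s)$. Since $(k/p)'=1+O(1/k)$ and $t=1+O(1/r)$, we can apply \eqref{eq:RHI}. For the last claim, sum over $I\in\D_j$.
\end{proof}

We will use two elementary observations several times. First, let $j\ge2$ and let $f$ be supported on $I$ with $\ave f_{s,I}=1$. Cutting at height $j^{10r}$ gives
\begin{equation}\label{eq:split}
 f=f'+f'',\qquad \|f'\|_\infty\le j^{10r},\qquad \ave{f'}_I\le1,\qquad \ave{f''}_I\le j^{-10}.
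\end{equation}
Second, on a probability space,
\begin{equation}\label{eq:interp}
 \|g\|_\infty\lesssim j\ \text{ and }\ \|g\|_1\lesssim j^{-10k}\quad\Longrightarrow\quad\|g\|_k\lesssim j^{-9}.
\end{equation}

Call a kernel $W$ \emph{negligible at scale $j$} if $W=W'+W''$ with
\[
 \|W'\|_{\ell^1}\lesssim j^{-10k},\qquad \|\widehat{W''}\|_\infty\lesssim j^{-20r}.
\]
Let $I\in\D_j$, and let $f'$ come from \eqref{eq:split} on $5I$. By the inequalities of Young and Plancherel, $\ave{W*f'}_I\lesssim j^{-10k}+j^{-10r}$. Therefore \eqref{eq:interp} gives
\begin{equation}\label{eq:negl}
 \big\langle\min\{j,|W*f'|\}\big\rangle_{k,I}\lesssim j^{-9}.
\end{equation}

\subsection{Vector-valued singular integrals}

\begin{lemma}\label{lem:vector}
Let $\kappa$ be the sum of the $\psi_j$ over any set of integers $j\ge0$. Let $X=L^t(\Omega)$ for a measure space $\Omega$ and $1<t<\infty$. Then
\[
 \|\kappa*F\|_{\ell^p(w;X)}\lesssim\max\{t,t'\}\,K\,\|F\|_{\ell^p(w;X)}.
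\]
\end{lemma}

\begin{proof}
We have $|\kappa'(u)|\lesssim(1+|u|)^{-2}$. So replacing $F$ by a step function and the sum by an integral causes an error $O(M\|F\|_X)$, which is acceptable by \eqref{eq:buckley}.

On $\R$, convolution with $\kappa$ is a Calder\'on--Zygmund operator $T$ with absolute constants. Its norm on $L^t(\R)$ is at most $B=C\max\{t,t'\}$, and by Fubini's theorem the same holds on $L^t(\R;X)$. Given $\lambda>0$, make the Calder\'on--Zygmund decomposition $F=G+(F-G)$ with $\|G\|_\infty\le\lambda/B$. Then
\[
 |\{\|TG\|_X>\lambda\}|\le(B/\lambda)^t\|G\|_\infty^{t-1}\|F\|_1\le B\lambda^{-1}\|F\|_1.
\]
The usual estimate for $F-G$ now shows that $\|T\|_{L^1(X)\to L^{1,\infty}(X)}\lesssim B$.

By \cite[Corollary 1.2]{Lor}, for any Banach space $X$,
\[
 \|T\|_{L^p(w;X)}\lesssim\big(\|T\|_{L^1\to L^{1,\infty}}+\|\mathcal M_T^\#\|_{L^1\to L^{1,\infty}}\big)[w]_{A_p}^{\max\{1,1/(p-1)\}},
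\]
with a constant independent of $X$. Here $\mathcal M^\#_TF(x)$ is the supremum, over intervals $I\ni x$, of the oscillation on $I$ of $T(F1_{\R\setminus aI})$, for a fixed large $a$. The bound on $\kappa'$ gives $\mathcal M_T^\#F\lesssim M\|F\|_X$, and the lemma follows.
\end{proof}

\subsection{Sifted sets}

For $z\ge2$, let $P(z):=\prod_{\pp\le z}\pp$ and $S_z(n):=1_{(n,P(z))=1}$. We need Brun's pure sieve with explicit dependence on the dimension.

\begin{lemma}\label{lem:brun}
Let $z\ge3$ and $l,m\ge1$. Mark at most $l$ residue classes modulo each $\pp\le z$, and let $\xi(n)$ be the number of $\pp\le z$ for which $n$ lies in a marked class. Put
\[
 S:=1_{\xi=0},\qquad \nu:=\sum_{0\le i<m}(-1)^i\binom\xi i.
\]
If $|I|\ge z^{4m}$, then
\[
 \|S-\nu\|_{L^2}+\ave{S-\nu}_I+|\E_IS-\E S|\le e^{-m/2}(C\log z)^{5l}.
\]
If $m$ is odd, then $\nu\ge S$.
\end{lemma}

\begin{proof}
When $\xi\ge1$ we have $\nu=(-1)^{m-1}\binom{\xi-1}{m-1}$. This gives the last claim and $|S-\nu|\le\binom\xi m$. By the Chinese remainder theorem,
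\[
 \E\binom\xi m^2\le e^{-m}\E(4e)^\xi\le e^{-m}\prod_{\pp\le z}\Big(1+\frac{10l}\pp\Big)\le e^{-m}(C\log z)^{10l}.
\]
The function $\binom\xi i$ is a sum of indicators of at most $z^{2i}$ residue classes, so $\E_I\binom\xi i$ and $\E\binom\xi i$ differ by at most $z^{2i}/|I|$. The sum of these errors over $i\le m$ is at most $2e^{-m}$.
\end{proof}

The next lemma bounds the $k$th moment of a convolution with $S_z$.

\begin{lemma}\label{lem:moment}
Let $z\ge2$, $j\ge1$ and $|I|\ge z^{8k}$. If $g\ge0$ is supported in an interval of length at most $2^{j+3}$, then
\[
 \ave{S_z*g}_{k,I}\lesssim\frac{\log(kj)}{\log z}\|g\|_{\ell^1}+k\|g\|_\infty.
\]
\end{lemma}

\begin{proof}
Put $\zeta:=k(j+3)$. The claim is trivial if $z\le\zeta$, so let $z>\zeta$. We first show that, for distinct $y_1,\dots,y_l$ in the support of $g$ with $l\le k$,
\begin{equation}\label{eq:tuple}
 \E_I\prod_{i=1}^lS_z(\cdot-y_i)\le4\gamma^l,\qquad \gamma:=C\frac{\log(kj)}{\log z}.
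\end{equation}
Let $\omega(\pp)$ be the number of classes modulo $\pp$ occupied by the $y_i$. The large sieve \cite[Chapter 7]{IK} bounds the left side by $2/G$, where
\[
 G:=\sum_q\prod_{\pp\mid q}\frac{\omega(\pp)}{\pp-\omega(\pp)},
\]
and $q\le|I|^{1/2}$ runs over squarefree products of primes in $(\zeta,z]$.

Form a random $q$ by including each such prime independently with probability $\omega(\pp)/\pp$. The expectation of $\log q$ is at most $2k\log z\le\frac14\log|I|$. Hence $q\le|I|^{1/2}$ with probability at least $\frac12$, which means that
\[
 G\ge\frac12\prod_{\zeta<\pp\le z}\Big(1-\frac{\omega(\pp)}\pp\Big)^{-1}\ge\frac12\exp\sum_{\zeta<\pp\le z}\frac{\omega(\pp)}\pp.
\]
Now $l-\omega(\pp)$ is at most the number of differences $y_i-y_{i'}$ divisible by $\pp$, and each difference has at most $j+3$ prime factors. By Mertens' theorem, the last sum is at least
\[
 l\log\frac{\log z}{\log\zeta}-Cl-\frac{l^2(j+3)}\zeta\ge l\log\frac{\log z}{\log\zeta}-C'l.
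\]
This proves \eqref{eq:tuple}.

Expand $(S_z*g)^k$ as a sum over $(y_1,\dots,y_k)$, and group the terms by the set of positions at which a value occurs for the first time. Summing over a position that repeats an earlier value gives a factor at most $k\|g\|_\infty$. Therefore
\[
 \E_I(S_z*g)^k\le4\sum_{l=1}^k\binom kl(\gamma\|g\|_{\ell^1})^l(k\|g\|_\infty)^{k-l}\le4(\gamma\|g\|_{\ell^1}+k\|g\|_\infty)^k.\qedhere
\]
\end{proof}

\section{Upper bounds along the primes}

In this section we prove Theorem~\ref{thm:upper} and the sufficiency in Theorem~\ref{thm:char}. Both follow from one estimate, in which the distribution of the primes enters through
\begin{equation}\label{eq:eps}
 \eps_j:=\big\|\big((\vartheta-\Lambda_j)\psi_j\big)^\wedge\big\|_\infty,\qquad
 \Lambda_j:=\sum_{q\le2^{j/4}}\frac{\mu(q)}{\phi(q)}c_q.
\end{equation}
Let $C_0$ be a sufficiently large absolute constant.

\begin{proposition}\label{prop:main}
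Suppose that the integer $J\ge8$ satisfies
\begin{equation}\label{eq:J}
 J\ge C_0kr\log^2J\qquad\text{and}\qquad\eps_j\le j^{-20r}\quad\text{for all }j>J.
\end{equation}
Then $\|H\|_{\ell^p(w)}\lesssim(K^2+JQ^{1/p})\log^2J$.
\end{proposition}

Let $J_*$ be the least integer with $J_*\ge8$ and $J_*\ge C_0r\log J_*$. Then $J_*\approx r\log r$ and $J_*\le J$. The inequality defining $J_*$, and the first one in \eqref{eq:J}, persist for larger integers. We treat the ranges $j\le J_*$, $J_*<j\le J$ and $j>J$ in turn.

\subsection{Small scales}

\begin{lemma}\label{lem:small}
We have
\[
 \Big\|\sum_{j\le J_*}H_j\Big\|_{\ell^p(w)}\lesssim(K^2+krQ^{1/p})\log^2r.
\]
\end{lemma}

\begin{proof}
We may take $f\ge0$. For $I\in\D_j$, write $f1_{5I}=g_I+h_I$, where $h_I$ is the part of $f1_{5I}$ at the points where it exceeds $\|f1_{5I}\|_{\ell^1}/j$. There are at most $j$ such points.

We claim that
\begin{equation}\label{eq:light}
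 \ave{H_jg_I}_{k,I}\lesssim k\log(kj)\ave f_{5I}.
\end{equation}
For $j<8k$ this follows from the size of the kernel. Otherwise let $z:=2^{j/(8k)}$. Then $\vartheta|\psi_j|\lesssim j2^{-j}S_z$, and Lemma~\ref{lem:moment} gives \eqref{eq:light}. By Lemma~\ref{lem:local}, the functions $g_I$ contribute at most $CJ_*k\log(kJ_*)Q^{1/p}\lesssim krQ^{1/p}\log^2r$ to the norm.

For the functions $h_I$, define $t\in(1,2)$ by $t'=\log J_*$. For sequences with at most $J_*$ nonzero terms, the $\ell^1$ norm is at most $e$ times the $\ell^t$ norm. We use this first for $h_I$ and then for the sum over $j$. If $I_j\in\D_j$ contains $x$, then
\begin{align*}
 \sum_{j\le J_*}|H_jh_{I_j}(x)|
 &\lesssim J_*\sum_{j\le J_*}2^{-j}\|f1_{5I_j}\|_{\ell^t}
 \lesssim J_*\Big(\sum_{j\ge1}2^{-jt}\sum_{y\in5I_j}f(y)^t\Big)^{1/t}\\
 &\lesssim J_*f(x)+J_*\Big(\sum_{y\ne x}\frac{f(y)^t}{|x-y|^t}\Big)^{1/t}.
\end{align*}
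Let $F(y):=f(y)e_y$, where $e_y$ are the unit vectors of $\ell^t(\Z)$, and let $\kappa:=\sum_{j\ge0}\psi_j$. Then $\kappa(n)=1/n$ for $n\ne0$, so the last term equals $J_*\|\kappa*F(x)\|_{\ell^t}$. By Lemma~\ref{lem:vector}, the functions $h_I$ contribute at most $CJ_*K\log J_*\lesssim K^2\log^2r$.
\end{proof}

\subsection{Intermediate scales}

The factor $k$ in \eqref{eq:light} arises because a $k$th moment allows us to sift only by primes below $2^{j/(8k)}$. For $j>J_*$ we can also sift by very large primes, since their effect on the Fourier side is negligible.

\begin{lemma}\label{lem:middle}
For $j>J_*$,
\[
 \|H_j\|_{\ell^p(w)}\lesssim\Big(\log j+\frac{kr\log^3j}j\Big)Q^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $N=2^j$, let $m$ be the least odd integer above $40k\log j$, and put
\[
 v:=j^{30r},\qquad z:=\min\{v,N^{1/(16m)}\}.
\]
Since $j\ge C_0r\log j$, we have $3\le z\le v\le N^{1/32}$.

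Let $\nu_1\ge S_z$ be the function of Lemma~\ref{lem:brun} with the class $0$ marked. It has the form $\sum_{d\mid n}\lambda_d$, with $|\lambda_d|\le1$, $d\mid P(z)$ and $d\le N^{1/16}$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} supplies a second function $\nu_2\ge0$ of this form, with the following properties. Its moduli $d\le N^{1/8}$ are composed of primes in $(v,N^{1/16}]$, it equals $1$ on the integers free of such primes, and
\[
 \bar\nu_2:=\E\nu_2\lesssim\frac{\log v}{\log N}\lesssim\frac{r\log j}j\le1.
\]
Both functions equal $1$ at the primes in the support of $\psi_j$. Hence
\[
 \vartheta|\psi_j|\lesssim j\nu_1\nu_2|\psi_j|=j\bar\nu_2S_z|\psi_j|+W,
\]
where
\[
 W:=j\bar\nu_2(\nu_1-S_z)|\psi_j|+j\nu_1(\nu_2-\bar\nu_2)|\psi_j|.
\]

We check that $W$ is negligible at scale $j$. By Lemma~\ref{lem:brun}, the first term has $\ell^1$ norm $O(j^{6-20k})$. The Fourier coefficient of $\nu_1$ or $\nu_2$ at a reduced fraction with denominator $q$ is at most $\sum_{q\mid d\le N}1/d\lesssim j/q$. All frequencies of $\nu_2-\bar\nu_2$ have denominators larger than $v$, and the periods of $\nu_1$ and $\nu_2$ are coprime. So $\nu_1(\nu_2-\bar\nu_2)$ has coefficients $O(j^2/v)$, at fractions with denominators at most $N^{1/4}$. By \eqref{eq:trig}, the second term of $W$ has Fourier transform $O(j^{3-30r})$.

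Now let $I\in\D_j$, and let $f\ge0$ be supported on $5I$ with $\ave f_{s,5I}=1$. Split $f$ as in \eqref{eq:split}. On $I$ we have $|H_jf''|\lesssim j^{-9}$ and $|H_jf'|\lesssim j$, and therefore
\[
 |H_jf'|\lesssim\frac{r\log j}N\,S_z*f'+\min\{j,|W*f'|\}.
\]
Since $N\ge z^{8k}$, Lemma~\ref{lem:moment} and \eqref{eq:negl} give
\[
 \ave{H_jf}_{k,I}\lesssim r\log j\,\Big(\frac{\log j}{\log z}+\frac{kj^{10r}}N\Big)+j^{-9}\lesssim\log j+\frac{kr\log^3j}j.
\]
We conclude by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Large scales: reduction to periodic coefficients}

The normalized sifted set is
\begin{equation}\label{eq:az}
 a_z:=\frac{P(z)}{\phi(P(z))}S_z=\prod_{\pp\le z}\Big(1-\frac{c_\pp}{\pp-1}\Big)=\sum_{q\mid P(z)}\frac{\mu(q)}{\phi(q)}c_q.
\end{equation}
By Mertens' theorem, $0\le a_z\lesssim\log z$. For $i\ge0$, define
\[
 J_i:=J^{2^i},\qquad z_i:=J_i^{100r},\qquad b_0:=a_{z_0},\qquad b_{i+1}:=a_{z_{i+1}}-a_{z_i}.
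\]
By \eqref{eq:J}, $|b_i|\lesssim\log z_i\le J_i$. Telescoping gives the pointwise identity
\begin{equation}\label{eq:decomp}
 \sum_{j>J}H_jf=\sum_{j>J}R_jf+\sum_{i\ge0}T_if,
\end{equation}
where
\[
 R_jf:=\big((\vartheta-a_{z_i})\psi_j\big)*f\quad\text{for }J_i<j\le J_{i+1},\qquad
 T_if:=\Big(b_i\sum_{j>J_i}\psi_j\Big)*f.
\]

\begin{lemma}\label{lem:R}
For $j>J$, we have $\|R_j\|_{\ell^p(w)}\lesssim j^{-9}Q^{1/p}$.
\end{lemma}

\begin{proof}
Let $J_i<j\le J_{i+1}$, $N=2^j$ and $z=z_i$, so that $j^{50r}\le z\le j^{100r}$. The kernel of $R_j$ is $O(j/N)$. By \eqref{eq:split}, \eqref{eq:negl} and Lemma~\ref{lem:local}, it is enough to prove that this kernel is negligible at scale $j$.

Let $\tilde a$ be the part of the last sum in \eqref{eq:az} with $q\le N^{1/4}$, and write
\[
 \vartheta-a_z=(\vartheta-\Lambda_j)+(\Lambda_j-\tilde a)+(\tilde a-a_z).
\]
The first term is covered by \eqref{eq:J}. The second involves only $q>z$, so its coefficients are $O(z^{-1/2})=O(j^{-25r})$, and \eqref{eq:trig} applies.

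For the third term, let $m:=\lfloor\log N/(4\log z)\rfloor$. By \eqref{eq:J}, $m\ge40k\log j$. Let $\nu$ be the approximation of $S_z$ from Lemma~\ref{lem:brun}, multiplied by $P(z)/\phi(P(z))$. With $I:=[-2N,2N]$,
\[
 \|\nu-a_z\|_{L^2}+\ave{\nu-a_z}_I\lesssim j^{6-20k}.
\]
The frequencies of $\nu$ have denominators at most $z^m\le N^{1/4}$. Thus $\nu-\tilde a$ is the orthogonal projection of $\nu-a_z$ onto the frequencies with denominators at most $N^{1/4}$. These are $N^{-1/2}$-separated, so the large sieve inequality gives
\[
 \ave{\nu-\tilde a}_{2,I}\lesssim\|\nu-\tilde a\|_{L^2}\le\|\nu-a_z\|_{L^2}.
\]
It follows that $\|(\tilde a-a_z)\psi_j\|_{\ell^1}\lesssim j^{6-20k}\le j^{-10k}$.
\end{proof}

\subsection{Calder\'on--Zygmund theory of $T_i$}

Fix $i\ge0$. Let $X$ be the space of $P(z_i)$-periodic functions with the $L^k$ norm, and let $h:=\lfloor J_i/2\rfloor$. Define $F\colon\Z\to X$ by
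\[
 F(y):=f(y)\,b_i(\cdot-y),
\]
and let $\widetilde F(y)$ be the average of $F$ over the interval of $\D_h$ that contains $y$.

\begin{lemma}\label{lem:transfer}
We have
\[
 \|T_if\|_{\ell^p(w)}\lesssim kK\log r\,\|\widetilde F\|_{\ell^p(w;X)}+J_i^{-12}K\|f\|_{\ell^p(w)}.
\]
\end{lemma}

\begin{proof}
Let $n_0$ be the least integer with $J_{n_0}\ge5z_i$. Then $0<n_0-i\lesssim\log r$. We divide the scales $j>J_i$ into the bounded ranges $(J_n,J_{n+1}]$ with $i\le n<n_0$, and the unbounded range $(J_{n_0},\infty)$. Fix one range. Let $L$ be its lower endpoint, let $\kappa$ be the sum of the $\psi_j$ over it, and put $Tf:=(b_i\kappa)*f$ and $B:=2^{\lfloor L/2\rfloor}$.

Since $\kappa$ vanishes on $[-2^L,2^L]$, we have
\begin{equation}\label{eq:smooth}
 |\kappa(u)-\kappa(u')|\lesssim\frac B{(2^L+|u|)^2}\qquad\text{for }|u-u'|\le B.
\end{equation}
Let $I$ be a dyadic interval of length $B$, and fix $x_0\in I$. Consider the periodic function
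\[
 g(u):=(\kappa*F)(x_0)(u)=\sum_y\kappa(x_0-y)f(y)b_i(u-y).
\]
By \eqref{eq:smooth} and $2^h\le B$,
\begin{equation}\label{eq:freeze}
 \max_{x\in I}|Tf(x)-g(x)|+\|g-(\kappa*\widetilde F)(x_0)\|_X\lesssim J_iB2^{-L}Mf(x_0)\lesssim L^{-12}Mf(x_0).
\end{equation}

We next compare the norm of $g$ on $I$ with its norm over a period. We claim that
\begin{equation}\label{eq:equi}
 \ave g_{k,I}\lesssim\|g\|_X+L^{-12}Mf(x_0).
\end{equation}
For the unbounded range, $B\ge4^{z_i}\ge P(z_i)$, and \eqref{eq:equi} is immediate.

A bounded range has at most $L^2$ scales, so
\[
 \sum_y|\kappa(x_0-y)f(y)|\lesssim L^2Mf(x_0).
\]
Each product $\prod_{l=1}^kb_i(u-y_l)$ is a linear combination of indicators $S(u)$ as in Lemma~\ref{lem:brun}, with at most $k$ marked classes modulo each $\pp\le z_i$. The absolute values of the coefficients add up to at most $(CL)^k$. We apply that lemma with $m:=\lfloor\log B/(4\log z_i)\rfloor$, which is at least $40k\log L$ by \eqref{eq:J}. Expanding $g^k$, we get
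\[
 |\E_Ig^k-\E g^k|\le\big(CL^2Mf(x_0)\big)^k(CL)^kL^{-20k}(CL)^{5k}\le\big(C'L^{-12}Mf(x_0)\big)^k.
\]
As $g$ is real and $k$ is even, \eqref{eq:equi} follows.

The point $x_0\in I$ was arbitrary. Hence \eqref{eq:freeze} and \eqref{eq:equi} give
\[
 \ave{Tf}_{k,I}\lesssim\min_{x_0\in I}\Big(\|(\kappa*\widetilde F)(x_0)\|_X+L^{-12}Mf(x_0)\Big).
\]
By the first inequality of \eqref{eq:local}, Lemma~\ref{lem:vector} and \eqref{eq:buckley},
\[
 \|Tf\|_{\ell^p(w)}\lesssim kK\|\widetilde F\|_{\ell^p(w;X)}+L^{-12}K\|f\|_{\ell^p(w)}.
\]
It remains to add over the ranges.
\end{proof}

The trivial bound $\|F(y)\|_X\lesssim|f(y)|\log z_i$ would be too weak here. Averaging improves it considerably.

\begin{lemma}\label{lem:input}
We have $\|\widetilde F\|_{\ell^p(w;X)}\lesssim\Gamma_iQ^{1/p}\|f\|_{\ell^p(w)}$, where $\Gamma_0=\log J$ and $\Gamma_i=J_i^{-9}$ for $i\ge1$.
\end{lemma}

\begin{proof}
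Let $I\in\D_h$. By the second inequality of \eqref{eq:local}, it suffices to prove that $\|2^{-h}b_i*f\|_{L^k}\lesssim\Gamma_i$ when $f$ is supported on $I$ and $\ave f_{s,I}=1$. Use \eqref{eq:split} with $j=J_i$. The part $f''$ contributes $O(J_i^{-9})$. The function $g:=2^{-h}f'$ satisfies
\[
 \|g\|_{\ell^1}\le1,\qquad \|g\|_\infty\le2^{-h}J_i^{10r}\le J_i^{-30r}.
\]

For $i=0$, apply Lemma~\ref{lem:moment} to $|g|$, with $j=J$, on an interval whose length is a large multiple of $P(z_0)$. This gives
\[
 \|b_0*g\|_{L^k}\lesssim\log(kJ)+k\|g\|_\infty\log z_0\lesssim\log J.
\]

For $i\ge1$, the orthogonality of Ramanujan sums and \eqref{eq:az} give
\[
 \|b_i*g\|_{L^2}^2=\sum_{y,y'}g(y)g(y')\rho(y-y'),\qquad
 \rho(n):=\sum_{q\mid P(z_i),\ q\nmid P(z_{i-1})}\frac{c_q(n)}{\phi(q)^2}.
\]
Here $|c_q(n)|/\phi(q)^2=\prod_{\pp\mid q}\gamma_\pp$, where $\gamma_\pp=(\pp-1)^{-1}$ if $\pp\mid n$ and $\gamma_\pp=(\pp-1)^{-2}$ otherwise. In all cases $\prod_{\pp\le z_i}(1+\gamma_\pp)\lesssim J_i$, so $\rho(0)\lesssim J_i$. If $0<|n|<2^h$, then $n$ has at most $J_i$ prime factors, and
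\[
 |\rho(n)|\le\sum_{\pp>z_{i-1}}\gamma_\pp\cdot\prod_{\pp\le z_i}(1+\gamma_\pp)\lesssim\frac{J_i^2}{z_{i-1}}=J_i^{2-50r}.
\]
Consequently $\|b_i*g\|_{L^2}^2\lesssim J_i^{2-50r}+J_i^{1-30r}\lesssim J_i^{-20k}$. Since also $|b_i*g|\lesssim J_i$, the claim follows from \eqref{eq:interp}.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Recall that $K\approx r$ and $kr\log^2J\le J$. By Lemma~\ref{lem:small}, the small scales contribute $O(K^2\log^2J+JQ^{1/p})$. By Lemma~\ref{lem:middle}, the intermediate scales contribute
\[
 O\big((J\log J+kr\log^4J)Q^{1/p}\big)=O(JQ^{1/p}\log^2J).
\]
By \eqref{eq:decomp} and Lemmas \ref{lem:R}, \ref{lem:transfer} and \ref{lem:input}, the large scales contribute
\[
 O\Big(Q^{1/p}+kKQ^{1/p}\log r\sum_{i\ge0}\Gamma_i+K\sum_{i\ge0}J_i^{-12}\Big)=O(JQ^{1/p}).\qedhere
\]
\end{proof}

The kernel of $H$ is odd, so duality gives
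\begin{equation}\label{eq:dual}
 \|H\|_{\ell^p(w)}=\|H\|_{\ell^{p'}(w^{1-p'})},\qquad \Phi_p(Q)=\Phi_{p'}(Q^{1/(p-1)})
\end{equation}
for all $1<p<\infty$.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:char}]
Let $p\le2$ and $w\in A_p$. By Lemma~\ref{lem:circle}(a), condition \eqref{eq:J} holds for all large $J$, and Proposition~\ref{prop:main} shows that $H$ is bounded. The case $p>2$ follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p\le2$. By Lemma~\ref{lem:circle}(b), $\eps_j\le j^{-20r}$ as soon as $j\ge Cr\log j$ and $j\ge8$, with $C$ depending only on $\delta$. Thus \eqref{eq:J} holds with $J\approx QK\log^2(eQ)$. Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:final}
 \|H\|_{\ell^p(w)}\lesssim K^2\log^2(eQ)+KQ^{1+1/p}\log^4(eQ),
\end{equation}
which is the claimed bound because $K=Q^{1/(p-1)}$. For $p>2$, use \eqref{eq:dual} and the identity $\alpha(p')/(p-1)=\alpha(p)$.
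\end{proof}

\section{Converse results and a conjecture}

From now on $1<p<\infty$ is arbitrary. We begin by completing the characterization of the weights.

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:char}]
Suppose that $H$ is bounded on $\ell^p(w)$. Constants in this proof may depend on its norm. Testing on point masses gives $w(x\pm2)+w(x\pm3)\lesssim w(x)$, so the unit translations are bounded.

Let $B_j$ be convolution with $n^{-1}\vartheta(n)1_{(2^{j-1},2^j]}(n)$. If $f\ge0$ and $I\in\D_{j-1}$, then $B_j(f1_I)$ is supported in the two intervals of $\D_{j-1}$ immediately to the right of $I$. There it is at most $H(f1_I)$. Hence the $B_j$ are uniformly bounded. Summing a geometric series, so are the averages
\[
 A_Nf(x):=\frac1N\sum_{0<n\le N}\vartheta(n)f(x-n).
\]

By Vinogradov's three primes theorem \cite[Chapter 26]{Dav}, for large $N$ the kernel of $A_N^3$ is at least $c/N$ at every odd $n\in[N/2,N]$. Adding a unit translate, we see that the convolutions with $N^{-1}1_{[N/2+1,N]}$ are uniformly bounded. The same argument applies to the reflected kernels. The composition of these two convolutions has kernel at least $c/N$ on $[-N/4,N/4]$. Therefore the operators $f\mapsto1_I\E_If$ are bounded uniformly in $I$, the short intervals being covered by the translations. This is the $A_p$ condition.
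\end{proof}

For the examples, let $[v]_{A_1}:=\sup Mv/v$. We use the elementary inequality
\[
 [vu^{1-p}]_{A_p}\le[v]_{A_1}[u]_{A_1}^{p-1}
\]
and the theorem of Coifman and Rochberg \cite{CR} that $[(Mg)^{1-\epsilon}]_{A_1}\lesssim1/\epsilon$ for $0<\epsilon<1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be a large integer. Put $u(0):=L$, and $u(x):=\max\{|x|^{-1},2^{-L}\}$ for $x\ne0$. The sum of $u$ over $[-2^L,2^L]$ is $O(L)$. Hence $Mu(x)\lesssim u(x)+L/(1+|x|)$, and $[u]_{A_1}\lesssim L$.

Let $E$ be the set of primes in $(2^{L/2},2^L]$, and put $v:=(M1_E)^{1-1/\log L}$. Then $v=1$ on $E$ and $[v]_{A_1}\lesssim\log L$. Chebyshev's bound gives $M1_E(0)\lesssim1/L$, and so $v(0)\lesssim1/L$. The weight $w:=vu^{1-p}$ thus satisfies
\[
 [w]_{A_p}\lesssim L^{p-1}\log L,\qquad w(0)\lesssim L^{-p},\qquad w(x)=x^{p-1}\quad(x\in E).
\]
By Mertens' theorem,
\[
 \|H1_{\{0\}}\|_{\ell^p(w)}^p\ge\sum_{x\in E}\frac{\log^px}x\gtrsim L^p,
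\]
whereas $\|1_{\{0\}}\|^p_{\ell^p(w)}\lesssim L^{-p}$. Therefore $\|H\|_{\ell^p(w)}\gtrsim L^2$. Choosing $L$ as large as $Q$ allows, we obtain
\[
 \Phi_p(Q)\gtrsim\big(Q/\log(eQ)\big)^{2/(p-1)}
\]
for every $p$. Applying this to $p'$ and using \eqref{eq:dual} gives the exponent $2$ as well.
\end{proof}

We now show that a polynomial bound cannot be proved without information on the zeros of $L$-functions.

\begin{proposition}\label{prop:siegel}
Suppose that $\Phi_p(Q)\le CQ^A$ for some $p$, some $A>0$ and all $Q\ge1$. If $\chi$ is an odd real primitive character modulo $q$, and $L(\tau,\chi)=0$ with $0<\tau<1$, then
\[
 1-\tau\ge c(\log q)^{-A-1},
\]
where $c>0$ depends only on $p$, $A$ and $C$.
\end{proposition}

\begin{proof}
Let $w:=(M1_{q\Z})^{1-1/\log q}$. This weight equals $1$ on $q\Z$, its sum over a period is $O(\log q)$, and $[w]_{A_p}\lesssim\log q$. Let $f:=\chi1_{[-N,N]}$. As $N\to\infty$, uniformly for $x\in q\Z$ with $|x|\le N/2$,
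\[
 Hf(x)\longrightarrow-2\sum_\pp\frac{\chi(\pp)\log\pp}\pp=2\frac{L'}L(1,\chi)+O(1).
\]
Comparing the norms of $f$ and $Hf$, we find that $|(L'/L)(1,\chi)|\le C'(\log q)^{A+1/p}$. On the other hand, the partial fraction expansion of $L'/L$ gives $(L'/L)(1,\chi)\ge(1-\tau)^{-1}-O(\log q)$; see \cite[Chapter 14]{Dav}.
\end{proof}

The first term of \eqref{eq:final} comes from single large values of $f$, and the example for Theorem~\ref{thm:lower} attains it up to logarithms. We have no example for the second term. At small scales it reflects the loss of a factor $k$ in the sieve bound \eqref{eq:light}, which the prime tuples conjecture suggests is not real. This leads us to the following.

\begin{conjecture}
Corollary~\ref{cor:sharp} holds for all $1<p<\infty$. In particular, for some constant $C$ and every $w\in A_2$,
\[
 \|H\|_{\ell^2(w)}\le C[w]_{A_2}^2\log^C(e[w]_{A_2}).
\]
\end{conjecture}

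\appendix

\section{The approximation from the circle method}

Bounds of the following kind are standard; compare \cite{Wie,HKLY,LMR}. We include a proof for the particular quantity $\eps_j$ in \eqref{eq:eps}.

\begin{lemma}\label{lem:circle}
\textup{(a)} For every $A>0$ there is $C_A$ with $\eps_j\le C_Aj^{-A}$.

\textup{(b)} Given \eqref{Z}, we have $\eps_j\lesssim j^42^{-\delta j/8}$.
\end{lemma}

\begin{proof}
Let $N=2^j$ be large and $1\le D\le N^{1/8}$. Put
\[
 \Delta:=\max_{q\le D}\ \max_{(b,q)=1}\ \max_{x\le2N}\Big|\sum_{0<n\le x,\ n\equiv b\ (q)}\vartheta(n)-\frac x{\phi(q)}\Big|.
\]
We will show that
\begin{equation}\label{eq:circle}
 \eps_j\lesssim j^4D^{-1/2}+D^2(\Delta+j)/N.
\end{equation}
Given $\theta$, let $a/q$ be a nearest reduced fraction with $q\le N^{1/4}$. By \eqref{eq:decay} and the separation of these fractions,
\begin{equation}\label{eq:model}
 \widehat{\Lambda_j\psi_j}(\theta)=\frac{\mu(q)}{\phi(q)}\widehat{\psi_j}(\theta-a/q)+O(N^{-1}).
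\end{equation}

Suppose first that $q\le D$ and $|\theta-a/q|\le D/N$. Splitting into residue classes,
\[
 \sum_{0<n\le x}\vartheta(n)e(\pm an/q)=\frac{\mu(q)}{\phi(q)}x+O\big(D(\Delta+j)\big),\qquad x\le2N.
\]
The sequence $\psi_j(n)e(-n(\theta-a/q))$ has total variation $O(D/N)$. By partial summation, $\widehat{\vartheta\psi_j}(\theta)$ equals the main term of \eqref{eq:model} up to $O(D^2(\Delta+j)/N)$.

For all other $\theta$, the right side of \eqref{eq:model} is $O(D^{-1/2})$. Dirichlet's theorem gives a reduced fraction $a'/q'$ with $q'\le N/D$ and $|\theta-a'/q'|\le D/(q'N)$. Necessarily $q'>D$, since otherwise we would be in the first case. Vinogradov's estimate \cite[Chapter 25]{Dav} states that, for $x\le2N$,
\[
 \Big|\sum_{0<n\le x}\vartheta(n)e(\pm n\theta)\Big|\lesssim\big(Nq'^{-1/2}+N^{4/5}+(Nq')^{1/2}\big)j^4\lesssim ND^{-1/2}j^4.
\]
Partial summation completes the proof of \eqref{eq:circle}.

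For (a), take $D=j^{2A+8}$. By the Siegel--Walfisz theorem \cite[Chapter 22]{Dav}, $\Delta/N$ decays faster than every power of $j$. For (b), take $D=N^{\delta/4}$. The explicit formula \cite[Chapter 19]{Dav} and \eqref{Z} give $\Delta\lesssim N^{1-\delta}j^2$.
\end{proof}

\end{document}
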